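\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\aut}{\operatorname{Aut}}

\begin{document}

\title[Adjunction on singular varieties]{Adjunction and sectional genus of singular varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $H$ be an ample divisor on a projective variety $X$ of dimension $n$. There are very few pairs $(X,H)$ for which $K_X+(n-1)H$ is not nef. For complex manifolds they were determined in \cite{KO, Fuj87, Ion}. Kachi and Koll\'ar \cite{KK} replaced the vanishing theorems in these proofs by a study of rational curves, and obtained the same list for smooth varieties in every characteristic.

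Singular varieties are well understood in characteristic zero; see \cite{Fuj89, Hor, And} and, for recent related work, \cite{FJLR}. The proofs use resolution of singularities, vanishing theorems and the minimal model program. The method of \cite{KK} avoids these, but it rests on deforming rational curves, and on a singular variety the relevant curves may all pass through the singular locus. Here we remove the smoothness assumption in every characteristic, without bounding the singularities.

The ground field is algebraically closed. Call a curve $C\subset X$ {\it admissible} if it meets the smooth locus and $X$ is a local complete intersection along $C$.

\begin{thm}\label{main}
Let $X$ be a normal projective variety of dimension $n\geq 3$ with $K_X$ $\q$-Cartier, and let $H$ be an ample Cartier divisor. Then one of the following holds.
\begin{enumerate}
\item $(K_X+(n-1)H)\cdot C\geq 0$ for every admissible curve $C$.
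\item $(X,H)\cong(\p^n,\o(1))$.
\item $H$ embeds $X$ as a quadric in $\p^{n+1}$.
\item $(X,H)\cong(\p(E),\o(1))$ for a vector bundle $E$ of rank $n$ on a smooth curve.
\item $H$ embeds $X$ as a cone over the Veronese surface or over a rational normal curve.
\end{enumerate}
\end{thm}

The pairs in (\ref{main}.2--5) all violate (\ref{main}.1). If $X$ is smooth, or has isolated complete intersection singularities, then (\ref{main}.1) says that $K_X+(n-1)H$ is nef. Thus the smooth case is \cite[Theorem 1]{KK}.

If we test $K_X+(n-1)H$ against the class $H^{n-1}$, then neither ampleness nor the assumption on $K_X$ is needed. The {\it sectional genus} is the integer $g$ given by
$$
2g-2=(K_X+(n-1)H)\cdot H^{n-1}.
$$
Fujita \cite{Fuj89} conjectured the following, and H\"oring \cite{Hor} proved it in characteristic zero. We prove the remaining case of positive characteristic.

\begin{thm}\label{genus}
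Let $X$ be a normal projective variety of dimension $n$ and $H$ a nef and big Cartier divisor. Then $g\geq 0$, and the following are equivalent.
\begin{enumerate}
\item $g=0$.
\item $h^0(X,H)=n+(H^n)$.
\item $|H|$ is base point free and maps $X$ birationally onto a variety of minimal degree.
\end{enumerate}
\end{thm}

For nonnormal varieties $g$ is defined by the Hilbert polynomial, and it does not increase under normalization. So $g\geq 0$ holds for all projective varieties. We also get a numerical form of \cite{KO}, since its hypotheses force $g=0$ and $(H^n)=1$, resp.\ $(H^n)=2$.

\begin{cor}
Let $H$ be an ample Cartier divisor on a normal projective variety $X$ of dimension $n$. If $(-K_X\cdot H^{n-1})>n(H^n)$ then $X\cong\p^n$. If $(-K_X\cdot H^{n-1})=n(H^n)$ then $X$ is a quadric.\qed
\end{cor}

One may expect a common generalization of (\ref{main}) and (\ref{genus}), with the hypotheses of (\ref{genus}) and an arbitrary moving curve in place of $H^{n-1}$. This is not proved here.
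\medskip

Both proofs start by finding many {\it lines}, that is, rational curves of $H$-degree 1. Let $r$ be the dimension of the union of the lines through a general point, with $r=0$ if there are none, and set
$$
\Lambda:=\max\left\{r+1,\ \tfrac{n+r+1}{2}\right\}.
$$

\begin{thm}\label{lines}
Let $X,H$ be as in (\ref{genus}), in positive characteristic. If $C$ is a general member of a covering family of admissible curves, then $(-K_X\cdot C)\leq \Lambda\,(H\cdot C)$.
\end{thm}

This is sharp for all $n$ and $r$, as shown by $\p^n$ and by the cones over the second Veronese embedding of $\p^{n-r}$. It refines, for curves of degree 1, the bend--and--break estimates of \cite{MM, JLR}.

We record a map by the zeros of its coordinates, as in the spaces of quasi-maps of \cite{FM}, and intersect on the graph of the Cremona transformation, as in \cite{HK}. This keeps track of dimensions without deforming the resulting rational curves. The comparison of Riemann--Roch with multiplicities in (\ref{count}) develops the method of \cite{KK}.

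\begin{say}[Notation]\label{not}{\ }

Until (\ref{zero}) the characteristic is $p>0$. We may assume that the ground field $k$ is uncountable. Fix a countable algebraically closed subfield $k_0$ over which the given data are defined. If $\xi,\eta$ are tuples of points or morphisms, the {\it locus} of $\xi$ over $\eta$ is the smallest variety containing $\xi$ that is defined over the algebraic closure of $k_0(\eta)$. Its dimension is denoted by $\dim(\xi/\eta)$. A point of $X$ is {\it generic} if its locus over $k_0$ is $X$. Points $x_1,\dots,x_l$ are {\it independent generic} if they give a generic point of $X^l$.

In (\ref{not})--(\ref{rec}), $X$ is any projective variety of dimension $n$ and $H$ is a nef and big Cartier divisor. Degrees are taken with respect to $H$. Since $H$ is big, curves through a generic point have positive degree, and those of bounded degree form a bounded family.

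A {\it marked map} at a generic point $x$ is a pair $\xi=(f,S)$, where $f:\p^1\to X$ is a possibly constant morphism with $f(\infty)=x$ and $S\subset k^*$ is a finite set. Its {\it weight} is $\deg f+|S|$ and its {\it end} is $f(0)$. Set
$$
D(e):=\max\{\dim(\xi/x):\ \xi \mbox{ is a marked map at $x$ of weight}\leq e\}.
$$
Then $D(0)=0$ and $D(e+1)>D(e)$. If $\xi$ attains the maximum, a generic reparametrization of $f$ cannot have a larger locus than $f$. This gives the following.
\begin{enumerate}
\item If $\xi$ has weight $\leq e$ and $\dim(\xi/x)=D(e)$, then the locus of $f$ over $x$ is invariant under $\aut(\p^1,\infty)$, and its locus over $k_0$ is invariant under $\aut(\p^1)$. In particular, the locus of the end over $x$ contains $x$, and the end is generic.
\end{enumerate}
\end{say}

\begin{lem}[Bend--and--break with moduli]\label{break}
Let $f:\p^1\to X$ have degree $e$, with $x=f(\infty)$ and $y=f(0)$ generic. Let $a,b\geq 1$ be integers with $a+b\leq\dim(f/x,y)$. Then there are marked maps $\xi'$ at $x$ and $\xi''$ at $y$, of weights $e',e''\geq1$ with $e'+e''\leq e$, such that
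\begin{enumerate}
\item $\dim(\xi'/x,y)\geq b$, $\dim(\xi''/x,y)\geq a$ and $\dim(\xi',\xi''/x,y)\geq a+b$;
\item the two ends coincide or are joined by a chain of rational curves of total degree at most $e-e'-e''$.
\end{enumerate}
\end{lem}

Proof. Replace $f(t)$ by $f(\lambda t)$ for generic $\lambda$, and increase $b$ so that $a+b=\dim(f/x,y)$. Embed $X$ in a projective space over $k_0$ so that no coordinate vanishes on $X$. The coordinates of $f$ are
$$
x_j\textstyle\prod_i(t-u_{ji})\qtq{with} u_{ji}\in k^*.
$$
Let $K$ be the algebraic closure of $k_0(x,y)$ and let $\Gamma$ be the locus over $K$ of the point $(v,w)=([u_{ji}],[u_{ji}^{-1}])$ in a product of two projective spaces. Then $\dim\Gamma=a+b-1$, and the two hyperplane classes $h_1,h_2$ are nef and big on $\Gamma$. On $\Gamma$ the products $v_{ji}w_{ji}$ all agree. They define a divisor of class $h_1+h_2$, and some component $\Delta$ of it satisfies $(h_1^{b-1}h_2^{a-1}\cdot\Delta)>0$. Thus $\dim \Delta=a+b-2$, and its two projections have dimensions at least $b-1$ and $a-1$.

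Choose a discrete valuation ring $R\supset K$, centered at the generic point of $\Delta$, whose fraction field contains the $u_{ji}$. We may take its residue field to be algebraically closed and embedded in $k$ over $K$. Let $\alpha$, resp.\ $\beta$, be one of the $u_{ji}$ with the smallest, resp.\ largest, valuation. By the choice of $\Delta$, $\beta/\alpha$ lies in the maximal ideal. The coordinates $t'=t/\alpha$ and $t''=\beta/t$ give two models $\p^1_R$, on which $f$ has coordinates
$$
x_j\textstyle\prod_i(t'-u_{ji}/\alpha),\qtq{resp.} y_j\prod_i(t''-\beta/u_{ji}).
$$
On the special fibers we get maps $f',f''$ with $f'(\infty)=x$ and $f''(\infty)=y$.

Let $u'_{ji}$ be the residue of $u_{ji}/\alpha$. It is a zero of a coordinate of $f'$ or a common root of the reduced polynomials. Let $S'$ be the set of nonzero common roots $s$ for which $f'(s)$ is generic. All other common roots are algebraic over $k_0(f')$. Hence $u'=(u'_{ji})$ is algebraic over $\xi':=(f',S')$. Some $u'_{ji}$ equals 1, so if $f'$ is constant then $1\in S'$. Thus $e'\geq1$. Define $u''$ and $\xi''=(f'',S'')$ in the same way. The point $([u'],[u''])$ is generic in $\Delta$. After rescaling $t'$ and $t''$ by independent generic constants, we obtain (\ref{break}.1).

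Take a regular model of $\p^1$ over $R$ that dominates both models and on which $f$ is a morphism. Its special fiber is a tree of total degree $e$, with distinct components $F',F''$ carrying $f',f''$. The chain between them is attached at $t'=0$ and at $t''=0$. Each $s\in S'$ is a point of indeterminacy on the first model. So the subtree attached to $F'$ at $s$ has a component mapping onto a curve through the generic point $f'(s)$, and this has positive degree. The same holds for $S''$. As $H$ is nef, we get $e'+e''\leq e$ and (\ref{break}.2).\qed

\begin{lem}\label{curve}
Let $C$ be a smooth projective curve, $c\in C$, and $x\in X$ a generic point. The space of maps $C\to X$ of degree $e$ that send $c$ to $x$ has dimension at most $D(e)$.
\end{lem}

Proof. Take a component of dimension $N\geq1$. Let $K\subset k$ be a countable algebraically closed field over which everything is defined, and let $f$ be generic in the component over $K$. Let $u_{ji}\in C$ be the zeros of the $j$-th coordinate of $f$. They determine $f$.

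Choose over $K$ a local parameter $s$ at $c$, and a function $w$ whose only pole is at $c$, of order $m\geq 1$. The locus of $(w(u_{ji}))$ over $K$ is an affine variety of dimension $N$. Choose $R$ as above, with $u_{ji}\in C(R)$, centered at the generic point of a component of its section by the hyperplane at infinity.

Some $u_{ji}$ specialize to $c$. Among their values $s(u_{ji})$, let $\alpha$ have the largest valuation. Let $u'_{ji}$ be the residue of $\alpha/s(u_{ji})$ for these points, and set $u'_{ji}=0$ for the others. The center of $R$ is $[(u'_{ji})^m]$, so $[u']$ has transcendence degree $N-1$ over $K$.

The local ring of $C_R$ at the closed point $c$ is factorial. There the ratio of the $j$-th and $0$-th coordinates of $f$ is
$$
\varepsilon_j\cdot\frac{\prod(1-s/s(u_{ji}))}{\prod(1-s/s(u_{0i}))},
$$
where the products run over the points specializing to $c$, and $\varepsilon_j$ is a unit times a power of the uniformizer. Setting $s=0$ shows that $\varepsilon_j$ is a unit with residue $x_j/x_0$.

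Blowing up along the section $c$, we reach a component with coordinate $t=\alpha/s$. On it $f$ specializes to the map $f'$ with coordinates $x_j\prod_i(t-u'_{ji})$. Define $S'$ as in (\ref{break}). By the same argument, $\xi'=(f',S')$ has weight at most $e$, and $u'$ is algebraic over $\xi'$. After a generic rescaling, $\dim(\xi'/x)\geq N$.\qed

\begin{lem}\label{rec}
With the above notation the following hold.
\begin{enumerate}
\item $D(1)=r+1$ and $D(e)\leq\Lambda e$ for every $e$.
\item Assume that $r\leq n-2$ and $D(e)>(n-1)e$ for some $e$. Then $r=n-2$, $D(2)=2n-1$, and there is a map $f$ of degree 2 such that $x=f(\infty)$, $y=f(0)$ are independent generic and $\dim(f/x,y)=n-1$.
\end{enumerate}
\end{lem}

Proof. By (\ref{break}), a line $f$ joining two generic points $x,y$ has $\dim(f/x,y)\leq1$. The remaining parameter comes from rescaling. This gives $D(1)=r+1$. The rest of (\ref{rec}.1) follows by induction from the inequality
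$$
D(e)\leq\max\{D(e-1)+r+1,\ D(e-2)+n+r+1\}\qquad (e\geq2).
$$
To prove it, let $(f,S)$ attain $D(e)$. If $\deg f<e$ then $D(e)\leq D(e-1)+1$. So assume that $\deg f=e$. Then $y=f(0)$ is generic. Set $h=\dim(y/x)\leq n$, $a=r+1$ and $b=D(e)-h-a$. There are three possibilities.

(a) $b\leq0$. Then $D(e)\leq h+r+1$.

(b) $b\geq1$ and (\ref{break}) gives $e'\leq e-2$. Then $b\leq D(e-2)$, that is, $D(e)\leq D(e-2)+h+r+1$.

(c) $b\geq1$ and (\ref{break}) gives $e'=e-1$, $e''=1$. Then $\dim(\xi''/y)=D(1)$, so the end $z$ of $\xi''$ is generic by (\ref{not}.1). No curve of degree 0 passes through $z$, hence $z$ is also the end of $\xi'$. The substitution $t\mapsto1/t$ turns $\xi''$ into a marked map at $z$, so $\dim(\xi''/\xi')\leq r+1$. Since $\xi''$ determines $y$,
$$
D(e)=h+a+b\leq\dim(\xi',\xi''/x)\leq D(e-1)+r+1.
$$

For (\ref{rec}.2), note that $r=n-2$ by (\ref{rec}.1). Take the smallest $e$ with $D(e)>(n-1)e$. Then $e\geq 2$, we are in case (a) or (b), $h=n$, and the inequality there is an equality. Case (a) gives $e=2$ and the assertion.

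Suppose that we are in case (b). Then $e\geq3$, $e'=e-2$ and
$$
\dim(\xi'/x,y)=\dim(\xi'/x)=D(e-2),\qquad \dim(\xi''/\xi',y)\geq n-1.
$$
Let $z',z''$ be the two ends. By (\ref{not}.1) and the first equality, $z'$ and $y$ are independent generic points. If $e''=2$, then $z''=z'$ and $\dim(\xi''/y)\geq n+(n-1)$. This contradicts the minimality of $e$.

If $e''=1$, then $\dim(\xi''/z',y)=\dim(\xi''/y)=D(1)$. By (\ref{not}.1), $z''$ is generic and its locus over $(z',y)$ contains $y$. By (\ref{break}.2), $z''$ equals $z'$ or lies on a line through $z'$. So $y$ is in the closure of the set of such points. That set has dimension $r<n$, contrary to the independence of $y$ and $z'$.\qed

\begin{say}[Proof of (\ref{lines})]\label{est}{\ }

Let $C$ be an admissible curve of geometric genus $\gamma$. Let $C_q\to X$ be its normalization, composed with a Frobenius morphism of degree $q$. By \cite[II.1.3]{Kol}, the dimension of $\Hom(C_q,X)$ at this map is at least $q(-K_X\cdot C)+n(1-\gamma)$. If $C$ passes through a generic point, then (\ref{curve}) gives
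$$
q(-K_X\cdot C)-n\gamma\leq D\bigl(q(H\cdot C)\bigr).
$$
Now use (\ref{rec}.1) and let $q\to\infty$.\qed
\end{say}

\begin{say}[Proof of (\ref{genus})]\label{start}{\ }

The case of curves is clear, so let $n\geq2$ and set $d=(H^n)$. The numbers $d$, $g$, $r$ and $h^0(X,mH)$ do not change if we pass to a normal projective variety mapping birationally onto $X$. By (\ref{delta}) below, it is enough to show that $g\leq0$ implies $h^0(X,H)\geq n+d$.

If $g\leq0$, then $(-K_X\cdot H^{n-1})\geq(n-1)d+2$. Apply (\ref{est}) to general complete intersection curves for ample $\q$-divisors close to $H$. These lie in the smooth locus. We find that
$$
\Lambda\geq n-1+\tfrac2d\qtq{and} D(e)>(n-1)e \mbox{ for some } e.
$$
Thus one of the following holds: $r=n$; or $r=n-1$ and $d\geq2$; or $r=n-2$, $d\geq4$ and we have the map of degree 2 given by (\ref{rec}.2). We treat these in (\ref{case1}), (\ref{case2}) and (\ref{case3}), after two lemmas. The first one is due to Fujita \cite{Fuj89}.
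\end{say}

\begin{lem}\label{delta}
If $h^0(X,H)\geq n+d$, then equality holds and $|H|$ defines a birational morphism onto a variety of minimal degree. In particular $g=0$.
\end{lem}

Proof. After blowing up, write $H=L+F$, where $F$ is the fixed part and $|L|$ is free. Let $X_0$ be the image of $|L|$ and $m=\dim X_0$. Then
$$
d\geq(H^{n-1}\cdot L)\geq\cdots\geq(H^{n-m}\cdot L^m)\geq\deg X_0\geq h^0(X,H)-m.
$$
So $m=n$ and equality holds throughout. Thus $X\to X_0$ is birational and $X_0$ has minimal degree, hence is normal and has sectional genus 0 \cite{EH}. Moreover $(F\cdot L^{n-1})=0$. So $F$ is effective, exceptional and nef over $X_0$, and $F=0$ by the negativity lemma.\qed

\begin{lem}\label{count}
Assume that $g\leq0$ and let $x_1,\dots,x_l$ be independent generic points, $1\leq l\leq d$. Suppose that, for every $m\geq 1$, no member of $|mH|$ has multiplicity $\geq m$ at all the $x_i$ and $>m$ at $x_1$. Then $l=d$ and $h^0(X,H)=n+d$.
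\end{lem}

Proof. Let $Y$ be the blow-up of the $x_i$, with exceptional divisors $E_i$, and set $R_m=H^0(Y,m(H-\sum E_i))$. By assumption, taking leading forms at $x_1$ embeds $\bigoplus R_m$ as a graded subring of $k[t_1,\dots,t_n]$.

As $H$ is nef, $h^i(X,mH)=O(m^{n-i})$ \cite[1.4.40]{Laz}. Hence Riemann--Roch gives
$$
\dim R_m\geq(d-l)\binom{m+n-1}{n}+(1-g)\frac{m^{n-1}}{(n-1)!}-O(m^{n-2}).
$$
It follows that $l=d$, $g=0$, and $R_m$ has codimension $O(m^{n-2})$ among the forms of degree $m$.

Let $t\neq0$ be a linear form. For $m\gg1$ we have $tR_m\cap R_{m+1}\neq0$, so $t$ corresponds to a rational section $\sigma$ of $H-\sum E_i$. Fix $j\geq1$. For $m\gg1$ we also have $t^{jm}R_m\cap R_{(j+1)m}\neq0$. So $\sigma^{jm}s$ is regular for some $0\neq s\in R_m$.

For a prime divisor $P\subset Y$, intersecting with an ample class gives $\ord_Ps\leq cm$, with $c$ independent of $m$ and $s$. Thus $\ord_P\sigma\geq-c/j$ for every $j$, and $\sigma$ is regular. Therefore $\dim R_1=n$. Since the $d$ points are independent generic, $h^0(X,H)=n+d$.\qed

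\begin{say}[Case 1: $r=n$]\label{case1}{\ }

We show that $d=1$ and $h^0(X,H)=n+1$ without assuming $g\leq0$, since this is needed later. (For complex manifolds see \cite{ABW}.) The lines through a generic point cover $X$, so no member of $|mH|$ has multiplicity $>m$ there. By (\ref{count}) it suffices to prove that $g\leq0$. We do this with vector fields twisted by $-H$, in the spirit of \cite{Wahl}.

Take a line $f$ for which $f(\infty)$ and $y=f(0)$ are independent generic, with $\dim(f/f(\infty))=n+1$. The tangent vectors at $y$ of the lines in the locus of $f$ over $y$ span $T_yX$. Otherwise some local coordinate at $y$ vanishes to order $\geq2$ on these lines. Give it weight 2 and give the other coordinates weight 1. A nonzero section of $mH$ then has weighted order at most $m$, which implies that $d\leq\frac12$.

Hence we can choose independent generic points $x_1,\dots,x_n,y$ and lines $f_i$ with $f_i(\infty)=x_i$, $f_i(0)=y$, whose tangent vectors at $y$ are linearly independent. Fix the $x_i$ and vary $y$. Since only finitely many lines join $x_i$ to $y$, we may take the $f_i$ to be defined over the function field of a finite normal cover $\nu:X^*\to X$. The section of $f_i^*H$ that vanishes at $0$ and has a fixed nonzero value at $\infty$ identifies $T_0\p^1$ with the fiber of $H$ at $y$. So $df_i$ gives a rational map $\theta_i:\nu^*\o_X(H)\dasharrow\nu^*T_X$.

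We claim that $\theta_i$ is regular at the generic point of every prime divisor $P^*$ whose image $P$ satisfies $(H^{n-1}\cdot P)>0$. No curve of degree 0 passes through the generic point of $P$. Indeed, such curves would sweep out $P$ or $X$, and $H$ is big on both.

Let $R$ be the local ring of $P^*$, enlarged so that its residue field is algebraically closed. Take a regular model of $\p^1$ over $R$ on which $f_i$ is a morphism. Exactly one component of the special fiber has positive degree, and it has multiplicity 1. Blow down the others to get $\p^1_R$. Then $f_i^*H$ is the pull-back of $\o(1)$.

The exceptional fibers that meet the sections $0$ and $\infty$ have degree 0, and their images contain the generic point of $P$, resp.\ $x_i$. So $f_i$ contracts them. Thus $f_i$ is a morphism on $\p^1_R$ near both sections. The sections are disjoint, as their images are, so the above identification extends over $R$. This proves the claim.

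Now $\theta_1\wedge\dots\wedge\theta_n$ is a nonzero rational section of $\nu^*(-K_X-nH)$ whose poles have degree 0 against $H^{n-1}$. Hence $(-K_X\cdot H^{n-1})\geq nd$, and $g\leq0$.
\end{say}

\begin{say}[Case 2: lines or conics sweep out a divisor]\label{case2}{\ }

If $r=n-1$, set $e=1$ and let $f$ be a line with $x_1=f(\infty)$ generic and $\dim(f/x_1)=n$. If $r=n-2$, set $e=2$, let $f$ be as in (\ref{rec}.2), and put $x_1=f(\infty)$, $x_2=f(0)$. Let $Q$ be the variety swept out by the locus of $f$ over $x_1,\dots,x_e$.

We claim that $Q$ is a divisor. This is clear for $e=1$. For $e=2$ it suffices to show that $f$ is algebraic over $x_1,x_2$ and $w=f(1)$. Otherwise there is a 1-parameter family of maps with these three values fixed. By the rigidity lemma, it has a limit with a noncontracted tree attached at $\infty$. This tree has positive degree since its image contains $x_1$. The rest of the limit has degree at most 1 and contains $x_2$ and $w$, so these points lie on a line. But they are independent generic by (\ref{not}.1), and $r<n$.

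We may assume that the image of $f$ lies in the smooth locus. Indeed, each of the finitely many points of $\p^1$ over $k_0(f)$ that map to the singular locus defines a divisorial valuation of $k_0(f)(t)$. Its restriction to $k_0(X)$ is again divisorial. By Zariski's lemma \cite[2.45]{KM}, finitely many normalized blow-ups over the singular locus turn its center into a divisor.

Now $(Q\cdot f)$ is defined. It is unchanged if we replace $Q$ or $f$ by a conjugate over $k_0$. Consider the inequality
\begin{equation}\label{ineq}\tag{$*$}
\textstyle\sum_{i\leq e}\mult_{x_i}Q\leq2(Q\cdot f).
\end{equation}

Assume first that (\ref{ineq}) holds and $g\leq 0$. Choose a conjugate $(f',Q',x_{e+1},\dots,x_{2e})$ of $(f,Q,x_1,\dots,x_e)$ such that $x_1,\dots,x_{2e}$ are independent generic. Every prime divisor $G$ satisfies
$$
(G\cdot f)+(G\cdot f')\geq\textstyle\sum_{i\leq2e}\mult_{x_i}G.
$$
For $G\neq Q,Q'$ this holds because we can move $f$ and $f'$ out of $G$, keeping the $x_i$ fixed. For $G=Q,Q'$ it is (\ref{ineq}). Hence the multiplicities of a member of $|mH|$ at the $x_i$ add up to at most $2em$. As $2e\leq d$ by (\ref{start}), Lemma \ref{count} applies and we are done.

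If $e=2$ then (\ref{ineq}) always holds. The deformations of $f$ through a single $x_i$ cover $X$, so $\mult_{x_i}Q\leq(Q\cdot f)$.

Let $e=1$ and $x=x_1$. The locus of $(f(\infty),f(0))$ over $k_0$ is a symmetric prime divisor $W\subset X\times X$. Its fiber $W_x$ is a multiple of the sum of the conjugates of $Q$ over $k_0(x)$. Each of these is swept out by lines through $x$. Let $\ell,\ell'$ be general such lines in two components $Q_1,Q_2$ of $W_x$, possibly equal.

If $\ell\times\ell'\not\subset W$, then $W$ pulls back to a divisor of bidegree $(\beta,\beta)$ on $\p^1\times\p^1$, where $\beta=(W_x\cdot f)$. Its multiplicity at any point is at most $2\beta$. Since $x$ is generic, $\mult_xW_x$ equals the multiplicity of $W$ along the diagonal. So $\mult_xW_x\leq2\beta$, and (\ref{ineq}) follows.

Otherwise $Q_1\times Q_2\subset W$ for all $Q_1,Q_2$. If $y$ is generic on $Q_1$, then $Q_2$ is a component of $W_y$, hence it contains $y$ and is swept out by lines through $y$. So $W_x$ is irreducible, $W_y=W_x$, and two general points of $Q$ are joined by a line in $Q$. The divisors $Q$ are therefore the general fibers of a rational map onto a curve. This is the last case.
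\end{say}

\begin{say}[Case 3: a pencil of divisors $Q$, each connected by lines]\label{case3}{\ }

After blowing up, we have a morphism $\pi:X\to B$ onto a smooth curve, with connected fibers. Since $B$ is a curve, the general fiber $Q$ is reduced \cite[7.2]{Bad}, but it need not be normal. By (\ref{case1}), its normalization $\bar Q$ satisfies $(H^{n-1}\cdot\bar Q)=1$ and $h^0(\bar Q,H)=n$.

We use the following result of \cite[Theorem B]{FKL}. Let $L$ be a nef and big Cartier divisor on a normal projective variety of dimension $n$, and let $G$ be an effective Weil divisor with $(L^{n-1}\cdot G)=0$. Then
\begin{enumerate}
\item $H^0(L+jG)=H^0(L)$ for every $j\geq0$.
\end{enumerate}

Let $B'\to B$ be a Frobenius morphism of degree $q$ and let $\nu:X'\to X$ be the normalization of $X\times_BB'$. For $q\gg1$ the generic fiber of $X'\to B'$ is geometrically normal. By (\ref{scroll}) below, $X'$ maps birationally onto a bundle $\p(E')$ over $B'$, and $H$ is the pull-back of $\o(1)$. So the sectional genus of $X'$ is the genus $g_B$ of $B$.

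We have $\nu^*K_{X/B}=K_{X'/B'}+\Theta$, where $\Theta\geq0$ is the conductor. Intersecting with $H^{n-1}$ gives
$$
2q(g-g_B)=(\Theta\cdot H^{n-1})\geq0.
$$
Thus $g\leq0$ implies that $B\cong\p^1$ and $(\Theta\cdot H^{n-1})=0$.

Let $\tau$ be a coordinate on $B'$. Outside $\nu(\Theta)$ and a subset of codimension 2,
$$
\nu_*\o_{X'}=\o_X\oplus\pi^*\o_{\p^1}(-1)^{\oplus(q-1)}.
$$
Hence every section of $H$ on $X'$ has the form $\sum_{j<q}\tau^js_j$, where the $s_j$ are sections of $H$ on $X\setminus\nu(\Theta)$. By (\ref{case3}.1) they extend to $X$. The bundle $E'$ is nef on $\p^1$, hence globally generated. It follows that $E=\pi_*\o_X(H)$ has rank at least $n$.

By (\ref{scroll}), $X$ itself maps birationally onto $\p(E)$, and $E$ is nef of degree $d$. So $h^0(X,H)=n+d$. This completes the proof of (\ref{genus}).\qed
\end{say}

\begin{lem}\label{scroll}
Let $X$ be normal and projective, $H$ a nef and big Cartier divisor, and $\pi:X\to B$ a morphism onto a smooth curve whose fibers $X_b$ satisfy $(H^{n-1}\cdot X_b)=1$. If $E=\pi_*\o_X(H)$ has rank at least $n$, then its rank is $n$, and there is a birational morphism $\phi:X\to\p(E)$ with $\o_X(H)=\phi^*\o(1)$.
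\end{lem}

Proof. Adding fibers to $H$, we may assume that $E$ is globally generated and every $H-X_b$ is nef and big. After blowing up, $\phi$ is a morphism and $H=\phi^*\o(1)+F$ with $F\geq0$. We need to show that $\phi$ is birational and $F=0$.

Each fiber has a unique component $Q_b$ with $(H^{n-1}\cdot Q_b)>0$, and it has multiplicity 1. Apply (\ref{case3}.1) with $L=H-X_b$ and $G=X_b-Q_b$. It shows that a section of $H$ vanishing on $Q_b$ vanishes on $X_b$. So the fiber $E_b$ injects into $H^0(\bar Q_b,H)$, where $\bar Q_b$ is the normalization.

By (\ref{delta}), $E$ has rank $n$, $F$ is disjoint from $Q_b$, and $Q_b$ maps birationally onto $\p(E_b)$. The general fiber equals $Q_b$. Hence $\phi$ is birational and $F$ is $\phi$-exceptional. As $F$ is $\phi$-nef, $F=0$.\qed

\begin{say}[Proof of (\ref{main})]{\ }

Let $C$ be an admissible curve with $(-K_X\cdot C)>(n-1)(H\cdot C)$. We first arrange that $C$ passes through a generic point. Let $Z\subset X$ be the variety swept out by a component of $\Hom(C_q,X)$ of the dimension given in (\ref{est}). For $q\gg1$, (\ref{curve}) and (\ref{rec}.1) applied to $Z$ show that $\Lambda(Z)>n-1$. So $Z=X$ or $\dim Z=r(Z)=n-1$. If $Z=X$, replace $C$ by the image of a generic map in the component.

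Otherwise the normalization of $Z$ is $\p^{n-1}$ with $H=\o(1)$, by (\ref{case1}) and (\ref{delta}). Consider the closed set where $X$ is not a local complete intersection. Its preimage in $\p^{n-1}$ misses a curve, so it has codimension at least 2. Thus a general line $\ell\subset Z$ is admissible, and $(-K_X\cdot\ell)$ is an integer greater than $n-1$. So $\ell$ moves in a family of maps of dimension at least $2n$. If this family sweeps out $Z'$, its dimension is at most $2\dim Z'+1$ by (\ref{rec}.1). Hence $Z'=X$, and we replace $C$ by a generic member.

Now (\ref{est}) shows that $D(e)>(n-1)e$ for some $e$, so we are in one of the cases (\ref{case1}), (\ref{case2}), (\ref{case3}). It is enough to prove that $\rho(X)=1$ or (\ref{main}.4) holds. Indeed, $\rho(X)=1$ implies that $g\leq0$, so $X$ is a variety of minimal degree by (\ref{genus}). By \cite{EH} it is then $\p^n$, a quadric, a cone over the Veronese surface or a rational normal scroll. Among singular scrolls, only quadrics and cones over curves have $\q$-Cartier canonical class.

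Since $H$ is ample, every limit of lines is a line. So $\rho(X)=1$ if a general point is joined to a fixed point by a chain of lines from one irreducible family \cite[IV.3.13.3]{Kol}. This settles the case $r=n$. It also settles (\ref{case2}) when $e=1$ and (\ref{ineq}) holds, because then $(Q\cdot f)>0$ and a general line of the family meets $Q$.

If $r=n-2$, apply (\ref{break}) to the map in (\ref{rec}.2) with $a=1$ and $b=n-2$. We get $\xi',\xi''$ of weight 1 with a common end $z$, and $\dim(\xi',\xi''/x)\geq2n-1$. If $z$ were generic, this dimension would be at most $2D(1)=2n-2$. So $z$ is not generic, and $\dim(\xi'/x)\leq n-2$ by (\ref{not}.1). As $\dim(\xi'/x,y)\geq n-2$, the point $y$ is generic over $\xi'$, hence over $z$. Thus the lines through $z$ cover $X$ and $\rho(X)=1$.

In case (\ref{case3}), the morphism $X'\to X$ factors through $P=\p(E')$, since $H$ is ample on $X$. If $P\to X$ contracts a curve then $\rho(X)<\rho(P)=2$. Otherwise $P\to X$ is finite and purely inseparable. A Frobenius morphism of $P$ then factors through $X$, so the pencil is a morphism $\pi:X\to B$. The preimage of $C$ passes through a generic point of $P$, so the pull-back of $K_X+(n-1)H$ is not pseudo-effective. The next lemma gives (\ref{main}.4).\qed
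\end{say}

\begin{lem}\label{wild}
Let $X$ be normal and projective of dimension $n\geq3$, $H$ an ample Cartier divisor and $\pi:X\to B$ a morphism onto a smooth curve with integral general fiber. Let $B_i\to B$ be the Frobenius morphism of degree $p^i$ and $X_i$ the normalization of $X\times_BB_i$. Assume that $(X_m,H)\cong(\p(E),\o(1))$ over $B_m$, where $m$ is minimal and $m\geq1$. Then the pull-back of $K_X+(n-1)H$ to $X_m$ is pseudo-effective.
\end{lem}

Proof. At a point of codimension 1, $\o_{X_i}=\o_{X_{i-1}}[w]$, where $v=w^p\in\o_{X_{i-1}}$ and $dv$ does not vanish. Let $\tau$ be a local coordinate on $B_i$. The functions $\partial\tau/\partial w$ define an effective divisor $T_i$ on $X_i$. Omitting pull-backs, the canonical bundle formula for inseparable morphisms \cite{Eke} reads
$$
K_{X_{i-1}/B_{i-1}}=K_{X_i/B_i}+(p-1)T_i.
$$
On $X_{i-1}$ we have $d(\tau^p)=(\partial\tau/\partial w)^p\,dv$. Since $T_{i-1}$ is defined by a partial derivative of $\tau^p$, we get $T_{i-1}\geq pT_i$ for $i\geq2$. Setting $q=p^m$ and $T=T_m$, we obtain
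$$
K_{X/B}\geq K_{X_m/B_m}+(q-1)T.
$$
The divisor $T$ has a horizontal component. Otherwise the generic fiber of $X_{m-1}$ would become $\p^{n-1}$ after base change, and (\ref{scroll}) would contradict the minimality of $m$.

The pseudo-effective cone of $\p(E)$ is spanned by the fiber $F$ and a class $\Sigma=H-\mu F$. Here $\deg E-\mu=(\Sigma\cdot H^{n-1})\geq0$. Write $T\equiv b\Sigma+cF$, with $b\geq1$ and $c\geq0$. Then $K_X+(n-1)H$ pulls back to the sum of an effective divisor and
$$
\bigl((q-1)b-1\bigr)\Sigma+\bigl(\deg E-\mu+q(2g_B-2)+(q-1)c\bigr)F.
$$
We are done if $g_B\geq1$. So let $B_m=\p^1$ and $E=\bigoplus\o(a_i)$, with $1\leq a_1\leq\dots\leq a_n=\mu$. Then $\deg E-\mu\geq n-1\geq2$, and it suffices to show that $c\geq2$.

Assume that $c\leq1$. Let $\tau$ be the affine coordinate on $\p^1$, $F$ the fiber at $\infty$, and $y_i$ the standard generator of $\o(a_i)$ on the affine line. Give $\tau$ weight 1 and $y_i$ weight $\omega_i=a_n-a_i$. The sections of $j\Sigma+lF$ are the polynomials in $\tau,y$ that are homogeneous of degree $j$ in $y$ and have weight at most $l$. In particular, $T$ is defined by a polynomial $A$ of weight at most 1.

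Let $\delta$ be the derivation of $k(X_m)$ over $k(X_{m-1})$ with $\delta\tau=1$. It has poles exactly along $T$ on the generic fiber. Since $H$ comes from $X_{m-1}$, $\delta$ acts on rational sections of the multiples of $H$, and it takes sections of $H$ to sections of $H+T-2F$. Moreover, with $K=k(\tau)$:
\begin{enumerate}
\item At every point of the generic fiber $\p^{n-1}_K$, the sheaf $\o(1)$ has a local generator killed by $\delta$.
\end{enumerate}
The functions $N_i=A\,\delta y_i$ are polynomials, and $A\,\delta(\tau^{a_i}y_i)$ has weight at most $a_n-1$. Therefore
$$
a_iAy_i+\tau N_i\qtq{has weight at most}\omega_i.
$$
So $a_i$ times the weight 1 part of $A$ is divisible by $\tau$, for every $i$. If some $y_j$ has weight 1, then $a_j$ and $a_n$ are not both divisible by $p$. In any case it follows that $A=A_0+\tau A_1$, where $A_0,A_1$ involve only the variables of weight 0. Then $N_i+a_iA_1y_i$ has weight less than $\omega_i$. Setting $\lambda=-A_1/A$, we get
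$$
\delta y_i=a_i\lambda y_i+\phi_i,\qquad \phi_i\in K(y_j:\omega_j<\omega_i),
$$
with $\phi_i=0$ if $\omega_i=0$.

We show that this, together with (\ref{wild}.1), forces $\delta$ to take linear forms to linear forms. We use induction on the number of variables.

Suppose that $\omega_1>0$. Then $\delta$ preserves $K(y_2,\dots,y_n)$, and this field contains $\lambda$ and $\phi_1$. Expand a generator as in (\ref{wild}.1) at the point $y_2=\dots=y_n=0$:
$$
s=s_0y_1+s_1+s_2y_1^{-1}+\cdots,
$$
where $s_j\in K[y_2,\dots,y_n]$ is a form of degree $j$ and $s_0\neq0$. The coefficients of $y_1$ and of $1$ in $\delta s=0$ give
$$
\delta s_0+a_1\lambda s_0=0\qtq{and}\delta s_1+s_0\phi_1=0.
$$
So the linear form $y_1^*=s_0y_1+s_1$ is killed by $\delta$. Expanding in powers of $y_1^*$ and taking constant terms, we see that (\ref{wild}.1) holds on the hyperplane $y_1^*=0$, with coordinates $y_2,\dots,y_n$. Thus we can drop the first variable.

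If all variables have weight 0, then $\delta y_i=a_n\lambda y_i$ for every $i$. So $\delta$ kills the ratios $y_i/y_j$ and preserves the local rings. If $uy_j$ is a generator as in (\ref{wild}.1), with $u$ a unit, then $a_n\lambda=-\delta u/u$. Hence $a_n\lambda$ is regular everywhere and lies in $K$.

This completes the induction. So $\delta$ has no pole on $\p^{n-1}_K$, although $T$ has a horizontal component. This contradiction shows that $c\geq2$.\qed

\begin{say}[Characteristic zero]\label{zero}{\ }

Here (\ref{genus}) is the theorem of \cite{Hor}. For (\ref{main}), spread out $X$, $H$ and a curve violating (\ref{main}.1) over a finitely generated ring. A general closed fiber satisfies the same hypotheses and has the same $h^0(H)$ and $(H^n)$.

If this fiber is a variety of minimal degree, then so is $X$ by (\ref{delta}), whose proof is valid in any characteristic. If it is a $\p^{n-1}$-bundle over a curve, then each $\p^{n-1}$ has trivial normal bundle and $H^1(\p^{n-1},\o)=0$. So the relative Hilbert scheme is smooth along this curve. The curve therefore lifts, and its universal family maps isomorphically onto the total space near the closed fiber. This gives (\ref{main}.4) for $X$.\qed
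\end{say}

\begin{thebibliography}{FJLR}

\bibitem[And]{And} M.~Andreatta, {\it Minimal model program with scaling and adjunction theory}, arXiv:1107.4878.

\bibitem[ABW]{ABW} M.~Andreatta, E.~Ballico and J.~Wi\'sniewski, {\it Two theorems on elementary contractions}, Math. Ann. 297 (1993).

\bibitem[Bad]{Bad} L.~B\u{a}descu, {\it Algebraic surfaces}, Springer, 2001.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, {\it On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987).

\bibitem[Eke]{Eke} T.~Ekedahl, {\it Foliations and inseparable morphisms}, Proc. Sympos. Pure Math. 46, Part 2 (1987).

\bibitem[FM]{FM} M.~Finkelberg and I.~Mirkovi\'c, {\it Semi-infinite flags I}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

\bibitem[FJLR]{FJLR} O.~Fujino, E.~Jovinelly, B.~Lehmann and E.~Riedl, {\it A characterization of projective space via lengths of extremal rays}, arXiv:2602.22192.

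\bibitem[Fu87]{Fuj87} T.~Fujita, {\it On polarized manifolds whose adjoint bundles are not semipositive}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[Fu89]{Fuj89} T.~Fujita, {\it Remarks on quasi-polarized varieties}, Nagoya Math. J. 115 (1989).

\bibitem[FKL]{FKL} M.~Fulger, J.~Koll\'ar and B.~Lehmann, {\it Volume and Hilbert function of $\mathbb R$-divisors}, Michigan Math. J. 65 (2016).

\bibitem[H\"or]{Hor} A.~H\"oring, {\it The sectional genus of quasi-polarised varieties}, Arch. Math. 95 (2010).

\bibitem[HK]{HK} J.~Huh and E.~Katz, {\it Log-concavity of characteristic polynomials and the Bergman fan of matroids}, Math. Ann. 354 (2012).

\bibitem[Ion]{Ion} P.~Ionescu, {\it Generalized adjunction and applications}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem[JLR]{JLR} E.~Jovinelly, B.~Lehmann and E.~Riedl, {\it Optimal bounds in bend-and-break}, preprint, 2025.

\bibitem[KK]{KK} Y.~Kachi and J.~Koll\'ar, {\it Characterizations of $\p^n$ in arbitrary characteristic}, arXiv:math/0003230.

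\bibitem[KO]{KO} S.~Kobayashi and T.~Ochiai, {\it Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem[Kol]{Kol} J.~Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Laz} R.~Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MM]{MM} Y.~Miyaoka and S.~Mori, {\it A numerical criterion for uniruledness}, Ann. of Math. 124 (1986).

\bibitem[Wah]{Wahl} J.~Wahl, {\it A cohomological characterization of $\p^n$}, Invent. Math. 72 (1983).

\end{thebibliography}

\end{document}
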